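\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Fix}{\operatorname{Fix}}

\title{JSJ decompositions of graphs of small groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group is small if it has no non-abelian free subgroup. Let $G$ be a finitely generated group which splits as a finite graph of small groups. We prove that $G$ has a JSJ decomposition over every family of subgroups closed under conjugation and taking subgroups. It is obtained from the given graph by replacing some disjoint subgraphs with single edges and collapsing some edges. For virtually polycyclic vertex groups, we compute it from a presentation of $G$ over abelian, nilpotent, virtually polycyclic, small or arbitrary subgroups. Computing it over nilpotent subgroups of class at most $c$, with $c$ part of the input, is at least as hard as Hilbert's tenth problem over $\Q$.
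\end{abstract}

\section{Introduction}

JSJ decompositions came to group theory from the topology of $3$-manifolds, through the work of Kropholler \cite{Krop} and Sela \cite{Sela}. For finitely presented groups they were constructed over cyclic subgroups by Rips and Sela \cite{RS}, and over slender subgroups by Dunwoody and Sageev \cite{DS} and Fujiwara and Papasoglu \cite{FP}. Guirardel and Levitt \cite{GL} showed that a finitely presented group has a JSJ decomposition over any family of subgroups. Their proof is not constructive, and the statement fails for finitely generated groups.

We study the following groups. A group is \emph{small} if it contains no non-abelian free group, and \emph{slender} if all its subgroups are finitely generated. Throughout, $\Gamma$ is a finite graph of groups with small vertex groups, and $G=\pi_1(\Gamma)$ is finitely generated. We fix a non-empty family $\A$ of subgroups of $G$, closed under conjugation and taking subgroups. The edge groups of $\Gamma$ need not belong to $\A$, and the groups in $\A$ need not be small.

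An \emph{$\A$-tree} is a $G$-tree with edge stabilizers in $\A$. A subgroup is \emph{universally elliptic} if it fixes a point in every $\A$-tree. An edge or a tree is universally elliptic if its edge stabilizers are. A tree \emph{dominates} another if it maps equivariantly to it. A \emph{JSJ decomposition} over $\A$ is the quotient graph of groups of a universally elliptic $\A$-tree which dominates all universally elliptic $\A$-trees.

The closest earlier result is due to Beeker \cite{Be}. When the vertex groups are finitely generated free abelian and $\A$ is the family of abelian subgroups, he obtains a JSJ decomposition by local changes on $\Gamma$, and gives an algorithm to perform them. Two extreme cases of our setting were also understood. If the Bass--Serre tree of $\Gamma$ is locally finite and irreducible, it is a JSJ tree over small groups (see Forester \cite{For} for cyclic vertex groups, and \cite{GL}). If $\Gamma$ is a point, a JSJ decomposition exists by \cite[Proposition 6.1]{GL1}.

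An edge is an \emph{ascending loop} if it is a loop and one of its two inclusion maps is onto, and a \emph{$1-1$ loop} if both are. A \emph{$2-2$ edge} is a non-loop edge whose group has index $2$ on both sides. Beeker expands some vertices into $1-1$ loops, and collapses some $1-1$ loops and $2-2$ edges. In general other changes are needed.

\begin{itemize}
\item A vertex carrying $BS(1,2)$ may have to be expanded into a strictly ascending loop. The lamplighter group also acts on trees with a fixed end, but its JSJ decomposition over small groups is trivial.
\item The group $\Z\times BS(1,2)$ is an ascending HNN extension of $\Z^2$. This loop is a JSJ decomposition over abelian groups, but it must be collapsed over small groups.
\item A subgraph may have to be split in a new way. Let $G=\langle a,b\mid a^2=b^3\rangle$, and let $\A$ consist of the subgroups meeting the centre trivially. The JSJ decomposition is the loop $F_2\rtimes\Z$, in which neither $a$ nor $b$ is elliptic.
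\end{itemize}

Let $\Lambda$ be a connected subgraph of $\Gamma$, possibly a vertex, and let $\Pi_\Lambda$ be its fundamental group as a graph of groups. Each end of an edge outside $\Lambda$ which is attached to $\Lambda$ gives a subgroup of $\Pi_\Lambda$, called an \emph{adjacent edge group}. A \emph{transverse tree} with \emph{support} $\Lambda$ is a $\Pi_\Lambda$-tree with edge stabilizers in $\A$, in which all adjacent edge groups are elliptic and no vertex or edge group of $\Lambda$ is elliptic.

A splitting is \emph{elementary} if it consists of one ascending loop or one $2-2$ edge. An elementary splitting of $\Pi_\Lambda$ is \emph{isolated} if its tree is transverse and its edge group is universally elliptic in $G$.

\begin{theorem}\label{main}
Let $G=\pi_1(\Gamma)$ be finitely generated, with $\Gamma$ a finite graph of small groups, and let $\A$ be any family as above. Two isolated splittings have either disjoint supports, or the same support and the same elliptic subgroups. The group $G$ has a JSJ decomposition over $\A$, obtained from $\Gamma$ by
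\begin{itemize}
\item replacing each subgraph which supports an isolated splitting with such a splitting,
\item collapsing the remaining edges of $\Gamma$ whose group is not in $\A$ or is not universally elliptic.
\end{itemize}
\end{theorem}

The difficulty, absent for slender groups, is that two vertex groups may act on a tree with different fixed ends. We show in section \ref{interactions} that such a tree can always be unfolded, and is therefore not universally elliptic.

The next two theorems make both operations explicit. A \emph{transverse quotient} with support $\Lambda$ is an epimorphism from $\Pi_\Lambda$ to $\Z$ or $D_\infty$ under which the vertex and edge groups of $\Lambda$ have infinite image and the adjacent edge groups have finite image. We identify two such quotients if they have the same support and kernel. A transverse quotient is \emph{admissible} if its kernel is in $\A$. Let $\Gamma_\A$ be obtained from $\Gamma$ by collapsing the edges whose group is not in $\A$.

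\begin{theorem}\label{slender}
Assume that the vertex groups of $\Gamma$ are slender, and let $\A$ be arbitrary. An edge of $\Gamma$ is universally elliptic if and only if it lies in the support of no admissible quotient. The isolated splittings are those defined by the admissible quotients whose support $\Lambda$ satisfies the following conditions:
\begin{itemize}
\item no other admissible quotient has support meeting $\Lambda$,
\item $\Pi_\Lambda$ is elliptic in $\Gamma_\A$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{small}
Assume that $\Gamma$ is reduced and has finitely generated edge groups. A JSJ decomposition of $G$ over the family of all subgroups is obtained as follows.
\begin{itemize}
\item Collapse the edges which lie in the support of a transverse quotient.
\item Consider the vertices $v$ which are on no collapsed edge and support exactly one transverse quotient $\rho$. If $\rho$ is dihedral, expand $v$ into the $2-2$ edge defined by $\rho$. If $G_v$ is an ascending HNN extension of a finitely generated subgroup of $\ker\rho$, expand $v$ into this loop. Otherwise leave $v$ unchanged.
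\end{itemize}
The same holds over the family of small subgroups, except that one collapses only those ascending loops and $2-2$ edges which are by themselves the support of a transverse quotient.
\end{theorem}

Guirardel and Levitt ask for a description of the flexible (that is, not universally elliptic) vertex groups of JSJ decompositions over small groups \cite[Introduction]{GL}. We do not solve this problem in general, but for graphs of small groups these vertex groups are small (corollary \ref{flexible}). For free abelian vertex groups we recover Beeker's description, with one further family of $1-1$ loops to collapse (proposition \ref{abelian}).

Finally we turn to computability.

\begin{theorem}\label{algo}
There is an algorithm which, given a finite presentation of a group that splits as a finite graph of virtually polycyclic groups, computes a JSJ decomposition over each of the following families:
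\begin{enumerate}
\item all subgroups, or all small subgroups;
\item abelian, virtually abelian, nilpotent, virtually nilpotent, or virtually polycyclic subgroups;
\item the finitely generated groups of Hirsch length at most a given $n$ in one of the families of 2.
\end{enumerate}
\end{theorem}

Bounding the nilpotency class, rather than the Hirsch length, changes the situation.

\begin{theorem}\label{hilbert}
Suppose that an algorithm computes, given a finitely generated nilpotent group $P$ and an integer $c$, a JSJ decomposition of $P$ over the subgroups of nilpotency class at most $c$. Then Hilbert's tenth problem over $\Q$ is decidable.
\end{theorem}

According to the recent preprint \cite{OAI}, this problem is undecidable, so that no such algorithm exists. None of our proofs depends on \cite{OAI}. A different object, the compatibility JSJ decomposition, was shown to be non-computable by Beeker \cite{Be2}.

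Theorems \ref{main} and \ref{slender} are proved in section \ref{jsj}, theorem \ref{small} in section \ref{local}, and theorems \ref{algo} and \ref{hilbert} in section \ref{construction}.

\section{Preliminaries}

We refer to \cite{Serre,GL} for the standard facts recalled here. Trees are simplicial and actions are without inversion. We do not require actions to be minimal, since passing to an invariant subtree does not change the elliptic subgroups. Equivariant maps send vertices to vertices and edges to segments, possibly trivial. A tree $S$ dominates $S'$ if and only if its vertex stabilizers are elliptic in $S'$. A group is elliptic if it has an elliptic subgroup of finite index, or if it is finitely generated and all its elements are elliptic.

We write $T$ and $T_\A$ for the Bass--Serre trees of $\Gamma$ and $\Gamma_\A$. A \emph{cell} is a vertex or an edge, and $G_c$ is the stabilizer of a cell $c$ of $T$. The graph $\Gamma$ is \emph{reduced} if every edge with a surjective inclusion map is a loop. This can always be arranged by successively collapsing the other edges with a surjective inclusion map.

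For a connected subgraph $\Lambda$, we write $Y$ for a component of its preimage in $T$, and identify $\Pi_\Lambda$ with the stabilizer of $Y$. The adjacent edge groups are then the stabilizers of the edges with exactly one endpoint in $Y$. Since $G$ is finitely generated, $\Pi_\Lambda$ is generated by finitely many elements together with finitely many adjacent edge groups. (Collapse $\Lambda$ and write the generators of $G$ in normal form.) In particular, if the edge groups of $\Gamma$ are finitely generated, so are its vertex groups.

Let a group $P$ act on a tree $S$ with no fixed point. The action is \emph{linear} if it preserves a line. This line is unique, and is the axis of some hyperbolic element. The action is \emph{focal} if it is not linear and fixes an end. This end is unique, but there may be no hyperbolic element. In both cases the action is called \emph{elementary}. An action of a small group with no fixed point is elementary, and that of a slender group is linear.

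If $P$ fixes an end $\xi$, the signed translation length towards $\xi$ is a homomorphism $\chi:P\to\Z$. Its kernel is the set of elliptic elements, and a subgroup is elliptic if and only if it fixes a ray to $\xi$.

An epimorphism from $P$ to $\Z$ or $D_\infty$ defines a splitting over its kernel, as a $1-1$ loop or a $2-2$ edge. Its elliptic subgroups are those with finite image. Since $\Z$ and $D_\infty$ have no non-trivial normal torsion subgroup, two such splittings with the same hyperbolic elements have the same kernel.

\begin{lemma}\label{elementary}
Let $P$ act on a tree $S$.
\begin{enumerate}
\item If the action is elementary and has a hyperbolic element, then $P$ has an elementary splitting with the same elliptic subgroups as $S$, whose edge group fixes an edge of $S$.
\item Let $R$ be the tree of an elementary splitting of $P$ whose edge group is elliptic in $S$. Then $R$ dominates $S$. If moreover some element is hyperbolic in $R$ and elliptic in $S$, then $P$ is elliptic in $S$.
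\end{enumerate}
\end{lemma}

\begin{proof}
1. If the action is linear, use the image of $P$ in the isometry group of the line. If it is focal, take $t$ such that $\chi(t)$ is the positive generator of $\chi(P)$, and let $E$ be the stabilizer of an edge on the axis of $t$. Then $E\subset tEt^{-1}$ and $\ker\chi=\bigcup_n t^nEt^{-n}$, so $P$ is an ascending HNN extension of $E$. Both in this splitting and in $S$, a subgroup is elliptic if and only if it lies in some $t^nEt^{-n}$.

2. Every vertex stabilizer of $R$ contains an edge stabilizer with index at most $2$, so $R$ dominates $S$. (This observation is taken from \cite[Proposition 6.1]{GL1}.) Let $g$ be hyperbolic in $R$ and fix $x\in S$. Let $E$ be the stabilizer of an edge on the axis of $g$ in $R$. After possibly inverting $g$, we have $E\subset gEg^{-1}$, and $\langle E,g\rangle$ has finite index in $P$. Let $p$ be the projection of $x$ to $\Fix(E)\subset S$. Then $gp\in g\Fix(E)\subset\Fix(E)$ and $d(x,gp)=d(x,p)$, so $gp=p$. Thus $\langle E,g\rangle$ is elliptic in $S$, and so is $P$.
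\end{proof}

\section{Universally elliptic edges}

We describe how to pass from $\A$-trees to transverse trees and back.

Let $S$ be an $\A$-tree. The cells of $T$ whose stabilizer is not elliptic in $S$ form a $G$-invariant subgraph. If $Y$ is one of its components, with image $\Lambda$ in $\Gamma$, then the action of $\Pi_\Lambda$ on $S$ is a transverse tree with support $\Lambda$. We say that it is \emph{induced} by $S$.

Conversely, let $R$ be a transverse tree with support $\Lambda$. In $T$, replace each translate of $Y$ by a copy of $R$. Attach each edge $e$ adjacent to it to a vertex of this copy fixed by $G_e$, doing so equivariantly. We obtain a $G$-tree, and we say that $\Lambda$ has been \emph{replaced} with $R$. Several disjoint supports may be replaced at once.

If we then collapse all edges coming from $T$, we get an $\A$-tree $S_R$ which contains $R$ as a $\Pi_\Lambda$-invariant subtree. A subgroup of $\Pi_\Lambda$ is elliptic in $S_R$ if and only if it is elliptic in $R$.

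\begin{proposition}\label{cells}
\leavevmode
\begin{enumerate}
\item A universally elliptic subgroup of $\Pi_\Lambda$ is elliptic in every transverse tree with support $\Lambda$.
\item The group of a cell of $\Gamma$ is universally elliptic if and only if this cell lies in the support of no transverse tree.
\end{enumerate}
\end{proposition}

\begin{proof}
The tree $S_R$ gives the first assertion, and hence one direction of the second. If the group of a cell is not elliptic in an $\A$-tree $S$, the cell lies in the support of a transverse tree induced by $S$.
\end{proof}

\section{Interactions between vertex groups}\label{interactions}

Each vertex group of $\Lambda$ has an elementary action on a transverse tree, but $\Pi_\Lambda$ need not. The following proposition is the main step of the paper. Its proof assembles invariant subtrees of the groups $G_c$ along $Y$, as Fujiwara and Papasoglu do with the lines of slender groups \cite{FP}. Here we shift the gluing maps.

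\begin{proposition}\label{unfold}
Let $R$ be a transverse tree with support $\Lambda$, on which the action of $\Pi_\Lambda$ is not elementary. Then some edge stabilizer of $R$ is neither small nor universally elliptic.
\end{proposition}

\begin{proof}
Call a cell $c$ of $Y$ linear or focal according to the action of $G_c$ on $R$, and write $\ell_c$ for its line or $\xi_c$ for its end. For an edge $e$ of $Y$ with endpoint $u$, there are three possibilities:
\begin{itemize}
\item $e$ and $u$ are linear, and $\ell_e=\ell_u$;
\item $e$ and $u$ are focal, and $\xi_e=\xi_u$;
\item $e$ is linear, $u$ is focal, and $\xi_u$ is an end of $\ell_e$.
\end{itemize}

\emph{Choice of the edge.} If all cells were linear, they would have the same line, and $\Pi_\Lambda$ would preserve it. So there are focal cells. They do not all have the same end, since $\Pi_\Lambda$ would fix it. Hence there are focal vertices $v,w$ with $\xi_v\neq\xi_w$, and we choose them as close as possible. By minimality, all edges and interior vertices of $[v,w]$ are linear. They have a common line $\ell$, whose ends are $\xi_v$ and $\xi_w$. Identify $\ell$ with $\R$, with vertices at the integers, so that $\xi_v=+\infty$ and $\xi_w=-\infty$. Let $E$ be the stabilizer of the edge $[0,1]$.

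Let $e$ be the first edge of $[v,w]$, and let $t\in G_e$ translate $\ell$ by $\tau>0$. As $v$ is focal, some $g\in G_v$ moves $-\infty$. The only ends fixed by $gtg^{-1}$ are $+\infty$ and $g(-\infty)$, so $a=gtg^{-1}t^{-1}$ moves $-\infty$. Being a commutator in $G_v$, the element $a$ fixes a ray to $+\infty$. Thus
$$\Fix(a)\cap\ell=a\ell\cap\ell=[p,+\infty)$$
for some $p$. After conjugating $a$ by a power of $t$, we have $p\leq0$, so $a\in E\cap G_v$. Symmetrically, there is $b\in E\cap G_w$ with $\Fix(b)\cap\ell=(-\infty,q]$ for some $q\geq1$.

\emph{The group $E$ is not small.} For $n\geq0$, the element $a_n=t^{-n}at^n$ lies in $E\cap G_v$, and $a_n\ell\cap\ell=[p-n\tau,+\infty)$. The lines $\ell_{a_ne}=a_n\ell$ are therefore distinct, so $e$ has an infinite orbit under $E\cap G_v$. Likewise the last edge $e'$ of $[v,w]$ has an infinite orbit under $E\cap G_w$.

Let $x$ be a vertex or an end of $T$. Either the geodesic from $v$ to $x$ starts with $e$, or the geodesic from $w$ to $x$ starts with $e'$. In both cases the $E$-orbit of $x$ is infinite. So $E$ preserves no vertex, end or line of $T$, and it is not small.

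\emph{The group $E$ is not universally elliptic.} Fix an integer $k$ with $p+k>q-k$. To each cell $c$ of $Y$ we associate a tree $X_c$ and a map $f_c:X_c\to R$. If $c$ is linear, $X_c$ is a copy of $\ell_c$ and $f_c$ is the inclusion. If $c$ is focal, $X_c$ is a copy of $R$ and $f_c$ moves every point by distance $k$ towards $\xi_c$. Each $f_c$ sends edges onto edges.

For an edge $d$ of $Y$ with endpoint $u$, define $i_{d,u}:X_d\to X_u$ as follows. It is the identity if $d$ and $u$ are both linear or both focal. Otherwise it is the translation of $\ell_d$ by distance $k$ away from $\xi_u$. In all cases $i_{d,u}$ is an isomorphism onto a subtree, and $f_u\circ i_{d,u}=f_d$.

Let $R'$ be obtained by gluing the trees $X_c$ with these maps. Two trees glued along a non-empty subtree form a tree in which both embed. Exhausting $Y$ by finite subtrees, we see that $R'$ is a tree in which every $X_c$ embeds.

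An element $h\in\Pi_\Lambda$ maps $X_c$ to $X_{hc}$ through its action on $R$, compatibly with the maps $i_{d,u}$ and $f_c$. So $\Pi_\Lambda$ acts on $R'$, and the maps $f_c$ define an equivariant map $R'\to R$ sending edges onto edges. It follows that $R'$ has no inversion and that its edge stabilizers are in $\A$. For a vertex $u$ of $Y$, a subgroup of $G_u$ is elliptic in $R'$ if and only if it is elliptic in $X_u$, that is, in $R$. Hence $R'$ is a transverse tree with support $\Lambda$.

The lines $X_c$, for $c$ an edge or an interior vertex of $[v,w]$, form a single line $\ell'$ of $R'$. Its point of coordinate $x$ is identified with $x-k\in\ell\subset X_v$ and with $x+k\in\ell\subset X_w$. So, in $R'$,
$$\Fix(a)\cap\ell'=[p+k,+\infty),\qquad \Fix(b)\cap\ell'=(-\infty,q-k].$$
These rays are disjoint. The subtrees $\Fix(a)$ and $\Fix(b)$ both meet $\ell'$, so the projection to $\ell'$ of a common fixed point would lie in both rays. Therefore $\langle a,b\rangle\subset E$ is not elliptic in $R'$, and we conclude by proposition \ref{cells}.
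\end{proof}

\begin{corollary}\label{normalform}
Let $R$ be a transverse tree with support $\Lambda$ whose edge stabilizers are small or universally elliptic. Then $\Pi_\Lambda$ has a transverse elementary splitting with the same elliptic subgroups as $R$, whose edge group fixes an edge of $R$.
\end{corollary}

\begin{proof}
The action is elementary by proposition \ref{unfold}. Suppose it has no hyperbolic element. Then it fixes an end $\xi$. The group $\Pi_\Lambda$ is generated by finitely many elements and adjacent edge groups, each of which fixes a ray to $\xi$. So $\Pi_\Lambda$ is elliptic, which is impossible in a transverse tree. Hence lemma \ref{elementary} applies.
\end{proof}

\section{JSJ decomposition of a graph of small groups}\label{jsj}

\begin{lemma}\label{isolated}
Let $R$ be the tree of an isolated splitting with support $\Lambda$. A subgroup of $\Pi_\Lambda$ is elliptic in $R$ if and only if it is universally elliptic. If the support of a transverse tree meets $\Lambda$, it is contained in $\Lambda$.
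\end{lemma}

\begin{proof}
The first assertion follows from lemma \ref{elementary} and proposition \ref{cells}. In particular the adjacent edge groups are universally elliptic, so no support contains an edge adjacent to $\Lambda$. The second assertion follows because supports are connected.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The assertion on two isolated splittings follows from lemma \ref{isolated}. We may therefore perform all replacements at once, and we call $\hat T$ the resulting tree. Let $J$ be obtained from $\hat T$ by collapsing the edges whose stabilizer is not in $\A$ or not universally elliptic. All these edges come from $T$. By construction $J$ is a universally elliptic $\A$-tree.

Let $U$ be any universally elliptic $\A$-tree. We claim that $\hat T$ dominates $U$. The vertex groups of isolated splittings are elliptic in $U$ by lemma \ref{isolated}. Let $v$ be a vertex of $\Gamma$ such that $G_v$ is not elliptic in $U$. Then $v$ lies in the support $\Lambda$ of a transverse tree induced by $U$, whose edge stabilizers are universally elliptic. By corollary \ref{normalform}, $\Lambda$ supports an isolated splitting, so $v$ was removed in the construction of $\hat T$. This proves the claim.

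Take an equivariant map $\hat T\to U$. If it is not constant on an edge, the stabilizer of this edge fixes an edge of $U$, so it is in $\A$ and universally elliptic. Hence the map factors through $J$, and $J$ is a JSJ tree.
\end{proof}

We now characterize isolated splittings without reference to universal ellipticity.

\begin{proposition}\label{criterion}
Assume that the edge groups of $\Gamma$ are finitely generated. A transverse elementary splitting with tree $R$ and support $\Lambda$ is isolated if and only if
\begin{enumerate}
\item[(a)] every transverse tree whose support meets $\Lambda$ has support $\Lambda$ and is dominated by $R$, and
\item[(b)] $\Pi_\Lambda$ is elliptic in $T_\A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose the splitting is isolated. The group of each cell of $Y$ is finitely generated, so it contains an element hyperbolic in $R$. By lemma \ref{elementary}, if one of these groups is elliptic in an $\A$-tree, then so is $\Pi_\Lambda$. Applied to $T_\A$, this gives (b).

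Let $R'$ be a transverse tree whose support $\Lambda'$ meets $\Lambda$. Then $\Lambda'\subset\Lambda$ by lemma \ref{isolated}. If the inclusion were strict, the group of an edge of $Y$ would be an adjacent edge group for $\Lambda'$, hence elliptic in $S_{R'}$. Then $\Pi_\Lambda$ would be elliptic in $S_{R'}$, whereas $\Pi_{\Lambda'}$ is not. So $\Lambda'=\Lambda$, and $R$ dominates $R'$ by lemma \ref{isolated} and proposition \ref{cells}.

Conversely, assume (a) and (b), and let $S$ be an $\A$-tree. If some vertex group of $Y$ is not elliptic in $S$, apply (a) to the transverse tree induced by $S$: the edge group of $R$ is elliptic in $S$. Otherwise there is a $\Pi_\Lambda$-equivariant map $Y\to S$. It is constant on the edges whose stabilizer is not in $\A$, so it factors through the image of $Y$ in $T_\A$. By (b), $\Pi_\Lambda$ fixes a point of this image, and so is elliptic in $S$.
\end{proof}

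\begin{proof}[Proof of theorem \ref{slender}]
In a transverse tree, the group of every cell of $Y$ preserves a unique line, and incident cells have the same line. So $\Pi_\Lambda$ preserves this line, and acts on it through an admissible quotient. Conversely an admissible quotient defines a transverse tree. If two of these trees have the same support and one dominates the other, they have the same hyperbolic elements by lemma \ref{elementary}, hence the same kernel. The theorem now follows from propositions \ref{cells} and \ref{criterion}.
\end{proof}

\section{\texorpdfstring{Ascending loops and edges of type $2-2$}{Ascending loops and edges of type 2-2}}\label{local}

A group with an elementary splitting over a small group is small. Indeed it maps onto $\Z$ or $D_\infty$, and the kernel is an increasing union of small groups. We deduce that over small groups all changes are local.

\begin{lemma}\label{supports}
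Assume that $\Gamma$ is reduced and that $\A$ consists of small groups. The support of a transverse tree is a vertex, an ascending loop or a $2-2$ edge. Two supports which meet are equal.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a support containing an edge. By corollary \ref{normalform}, $\Pi_\Lambda$ is small. As $\Gamma$ is reduced, every edge of $Y$ lies on the axis of an element of $\Pi_\Lambda$.

Suppose $\Pi_\Lambda$ fixes an end of $Y$, and orient the edges towards it. Each edge has the same stabilizer as its origin, so it projects to a loop, and $\Lambda$ has a single vertex. Each vertex of $Y$ is the origin of exactly one edge, so $\Lambda$ is an ascending loop. If no end is fixed, $Y$ is a line with a dihedral action and $\Lambda$ is a segment. Being reduced, it is a $2-2$ edge.

Now let $\Lambda$ be any support, and let $f$ be an ascending loop or a $2-2$ edge with an endpoint in $\Lambda$. The stabilizer of some lift of $f$ at a vertex $u$ of $Y$ has finite index in $G_u$, so it is not elliptic in the transverse tree. Hence $f$ lies in $\Lambda$. The last assertion follows.
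\end{proof}

\begin{corollary}\label{flexible}
If $\A$ consists of small groups and contains the edge groups of $\Gamma$, then all vertex groups of a JSJ decomposition of $G$ over $\A$ are small.
\end{corollary}

\begin{proof}
All JSJ trees have the same elliptic subgroups, so we may assume that $\Gamma$ is reduced and use the decomposition of theorem \ref{main}. By lemma \ref{supports}, the changes take place in disjoint subgraphs $\Lambda$ with $\Pi_\Lambda$ small.
\end{proof}

\begin{lemma}\label{linearize}
Assume that the edge groups of $\Gamma$ are finitely generated, and let $R$ be a transverse tree with support $\Lambda$. There is a transverse quotient $\rho$ with support $\Lambda$ such that an element of a vertex group of $Y$ is hyperbolic in $R$ if and only if its image under $\rho$ has infinite order.
\end{lemma}

\begin{proof}
We use the notation of proposition \ref{unfold}. If a cell $c$ is linear, let $L_c=\ell_c$. If it is focal, let $L_c$ be the set of horospheres of $R$ centred at $\xi_c$. This is a line, because $G_c$ contains a hyperbolic element. In both cases the elements of $G_c$ have the same translation length in $L_c$ as in $R$.

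For an edge $e$ with endpoint $u$ there is a natural isomorphism $L_e\to L_u$. Since $Y$ is a tree, these isomorphisms identify all the $L_c$ with a single simplicial line. The action of $\Pi_\Lambda$ on this line defines $\rho$.
\end{proof}

\begin{proof}[Proof of theorem \ref{small}]
By proposition \ref{cells} and lemmas \ref{supports} and \ref{linearize}, the edges listed in the theorem are exactly those which are not universally elliptic. (Over small groups, we use that $\Pi_\Lambda$ is small when $\Lambda$ is an ascending loop or a $2-2$ edge, so that its transverse quotients are admissible.)

We have $T_\A=T$ and $\Gamma$ is reduced, so condition (b) of proposition \ref{criterion} says that $\Lambda$ is a vertex $v$. Condition (a) then says that $v$ is on no collapsed edge and that $R$ dominates all transverse trees with support $v$. It remains to determine when an elementary splitting of $G_v$ with the latter property exists. If it does, every transverse quotient with support $v$ has the same hyperbolic elements as $R$, by lemma \ref{elementary}. With lemma \ref{linearize}, this shows that there is exactly one such quotient $\rho$. We assume this from now on.

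Suppose $\rho$ is dihedral. A transverse tree with support $v$ has no fixed end, since this would give a cyclic transverse quotient. So it is linear and has the same elliptic subgroups as the splitting defined by $\rho$, which is therefore as required.

Suppose $\rho$ is cyclic, with kernel $K$. By lemma \ref{linearize}, $K$ is the set of elliptic elements in every transverse tree with support $v$. Every ascending HNN decomposition of $G_v$ with base in $K$ is transverse, because the adjacent edge groups are finitely generated subgroups of $K$. If the base is finitely generated, it is elliptic in all transverse trees with support $v$, and the decomposition is as required.

For the converse we use an argument from Bieri--Neumann--Strebel theory (compare \cite{Brown}). Let $R$ be as required. It comes from an ascending HNN extension, with stable letter $t$ and base $E\subset tEt^{-1}$. Choose generators $t,a_1,\dots,a_m$ of $G_v$ with $a_i\in E$, and let
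$$E'=\langle t^na_it^{-n}\mid n\geq0,\ 1\leq i\leq m\rangle.$$
The groups $t^{-k}E't^k$ increase with $k$ and exhaust $K$, so $G_v$ is also an ascending HNN extension of $E'$. As $R$ dominates this splitting, $E\subset t^{-k}E't^k$ for some $k\geq0$. But $E$ contains $t^na_it^{-n}$ for all $n\leq0$. So $t^{-k}E't^k=K$, and $E'=K$. For $N$ large, the group $B$ generated by the $t^na_it^{-n}$ with $0\leq n\leq N$ therefore contains all the $t^{-1}a_it$. Then $t^{-1}Bt\subset B$, and $G_v$ is an ascending HNN extension of the finitely generated group $B$.
\end{proof}

We end this section with the case studied in \cite{Be}. A \emph{hyperplane} of a free abelian group is the kernel of an epimorphism to $\Z$.

\begin{proposition}\label{abelian}
Let $\Gamma$ be a reduced graph of finitely generated free abelian groups. A JSJ decomposition over abelian groups is obtained as follows.
\begin{enumerate}
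\item Expand into a $1-1$ loop each vertex at which the adjacent edge groups generate a subgroup of corank one.
\item Collapse a $2-2$ edge $e=[v,v']$ if a common hyperplane of $G_e$, $G_v$ and $G_{v'}$ contains the adjacent edge groups.
\item Collapse a $1-1$ loop with fundamental group $G_v\rtimes_\varphi\langle t\rangle$ if the adjacent edge groups lie in a $\varphi$-invariant hyperplane $H$ of $G_v$ such that either $\varphi$ acts trivially on $G_v/H$ and $\varphi|_H$ has finite order, or $\varphi$ acts by $-1$ on $G_v/H$ and $(\varphi|_H)^2=\mathrm{Id}$.
\end{enumerate}
\end{proposition}

We need an observation which will serve again in the next section.

\begin{lemma}\label{polycyclic}
Let $\Gamma$ be a reduced graph of virtually polycyclic groups, and assume that the finitely generated groups in $\A$ are virtually polycyclic. If $\Lambda$ supports an admissible quotient, then $\Pi_\Lambda$ is virtually polycyclic, and $\Lambda$ is a vertex, a $1-1$ loop or a $2-2$ edge.
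\end{lemma}

\begin{proof}
Let $N$ be the kernel. For every cell $c$ of $Y$, the group $NG_c$ has finite index in $\Pi_\Lambda$. So $N$ acts cocompactly on $Y$ with finitely generated stabilizers, and is finitely generated. Hence $N$ and $\Pi_\Lambda$ are virtually polycyclic. Such a group is not a strictly ascending HNN extension, and we conclude by lemma \ref{supports}.
\end{proof}

\begin{proof}[Proof of proposition \ref{abelian}]
We apply theorem \ref{slender}, with $\Gamma_\A=\Gamma$, to the three types of supports in lemma \ref{polycyclic}.

The transverse quotients supported by a vertex correspond to the hyperplanes containing the adjacent edge groups. There is exactly one precisely in case 1, and the vertex is then on no $1-1$ loop or $2-2$ edge.

For a $2-2$ edge, $G_e$ is central in $\Pi_\Lambda$, so a transverse quotient is cyclic. Let $N$ be its kernel and $H=N\cap G_e$. Then $N/H$ is normal and of finite index in $\Pi_\Lambda/G_e=D_\infty$. So $N$ is abelian if and only if $N/H$ contains no reflection, that is, $N\cap G_v=N\cap G_{v'}=H$. Conversely, given a common hyperplane $H$, homomorphisms from $G_v$ and $G_{v'}$ to $\Z$ with kernel $H$ can be rescaled to agree on $G_e$.

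For a $1-1$ loop, the kernel $N$ of a transverse quotient meets $G_v$ in an invariant hyperplane $H$ containing the adjacent edge groups. Given such an $H$, write $G_v=H\times\langle x\rangle$. If $\varphi$ is trivial on $G_v/H$, then $\Pi_\Lambda/H=\Z^2$, and the possible kernels are the groups $\langle H,x^at^b\rangle$ with $a,b$ coprime and $b\neq0$. One of them is abelian if and only if $\varphi|_H$ has finite order. Otherwise $t$ must map to a reflection, and $N=\langle H,t^2\rangle$. This group is abelian if and only if $(\varphi|_H)^2=\mathrm{Id}$.
\end{proof}

In the arXiv version of \cite{Be}, Theorems 1.2 and 1.3 require $\varphi|_H=\mathrm{Id}$ in the last case. The weaker condition is needed. For instance $\langle x,h\rangle\rtimes_{-\mathrm{Id}}\langle t\rangle$ maps onto $D_\infty$ with kernel $\langle h,t^2\rangle\simeq\Z^2$, so $x$ is not universally elliptic.

\section{Construction of the JSJ decomposition}\label{construction}

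To compute a decomposition means to give the graph of groups, with finite generating sets of its vertex and edge groups inside $G$. We use the algorithmic theory of virtually polycyclic groups \cite{BCRS,Segal}. Given a presentation of such a group, one can decide membership in subgroups, and compute presentations and indices of subgroups, intersections, kernels, centralizers, the derived subgroup, the Fitting subgroup and the Hirsch length. In particular one can test whether the group belongs to any of the families of theorem \ref{algo}.

We first express transverse quotients by linear algebra. Let $\Gamma$ be a graph of virtually polycyclic groups and $\Lambda$ a connected subgraph. Fix one of the finitely many homomorphisms $\varepsilon:\Pi_\Lambda\to\{\pm1\}$, and let $\Q_\varepsilon$ be the corresponding module. A cocycle $z$ with values in $\Q_\varepsilon$ defines an action $g\cdot x=\varepsilon(g)x+z(g)$ on $\R$, with discrete image since $\Pi_\Lambda$ is finitely generated. A subgroup fixes a point if and only if the class of $z$ vanishes on it.

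Let $W\subset H^1(\Pi_\Lambda;\Q_\varepsilon)$ consist of the classes vanishing on the adjacent edge groups. For a cell $c$ of $\Lambda$, let $W_c\subset W$ consist of those which also vanish on $G_c$. These spaces are computable from finite presentations. Any two faithful discrete isometric actions of $\Z$, or of $D_\infty$, on $\R$ are conjugate by an affine map. So the transverse quotients with support $\Lambda$ and linear part $\varepsilon$ correspond bijectively to the lines of $W$ contained in no $W_c$.

Restriction to $Q=\ker\varepsilon$ embeds $W$ in $\operatorname{Hom}(Q,\Q)$. Each line is then spanned by an epimorphism $\chi:Q\to\Z$, and the kernel of the corresponding quotient is $\ker\chi$. There may be infinitely many lines, so we need to describe those which are admissible.

\begin{lemma}\label{kernels}
Let $Q$ be virtually polycyclic, let $L=\operatorname{Hom}(Q,\Z)$, and fix a family as in 2 or 3 of theorem \ref{algo}. One can compute a subspace $V\subset L\otimes\Q$, an integer $m\geq1$ and a set $X\subset L/mL$ such that an epimorphism $\chi:Q\to\Z$ has its kernel in the family if and only if $\chi\in V$ and $\chi\bmod m\in X$.
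\end{lemma}

\begin{proof}
Write $K=\ker\chi$ and choose $t$ with $\chi(t)=1$. The group $K_m=K\langle t^m\rangle$ depends only on $\chi\bmod m$. The group $K$ is always virtually polycyclic and its Hirsch length does not depend on $\chi$, so four properties remain to be treated. Whenever we know a subgroup which must have finite index in $K$, there is at most one candidate $\pm\chi$. We test it, and take for $V$ a line or $0$, with $m=1$.

\emph{Abelian kernel.} Let $Q'$ be the derived subgroup and $C$ its centralizer. If $K$ is abelian, then $Q'\subset K\subset C$. So we may assume $Q'\subset C$. If $C$ has infinite index, then $K=C$ and there is at most one candidate.

Otherwise, the commutator defines an alternating bilinear map $\omega$ on $C/Q'$ with values in the abelian group $Q'$. Let $k$ be the exponent of the torsion subgroup of $Q'$, so that the group $(Q')^k$ of $k$-th powers is torsion-free. Then $K$ is abelian if and only if
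\begin{enumerate}
\item[(i)] $K\subset C$ and $[K,K]\subset(Q')^k$, and
\item[(ii)] $\omega\otimes\Q$ vanishes on the kernel of $\chi$ in $(C/Q')\otimes\Q=(Q/Q')\otimes\Q$.
\end{enumerate}
Condition (ii) says that $\chi\wedge(\omega\otimes\Q)=0$, which is linear in $\chi$ and defines $V$. Let $m=k[Q:C]$. Then $t^m$ is the $k$-th power of an element of $C$, so (i) holds for $K$ if and only if it holds for $K_m$. This defines $X$.

\emph{Nilpotent or virtually nilpotent kernel.} Let $F$ be the Fitting subgroup of $Q$. It contains the Fitting subgroup of $K$. So if $K$ is virtually nilpotent, then $K\cap F$ has finite index in $K$. When $F$ has infinite index in $Q$, this forces $F\subset K$, and there is at most one candidate. When $F$ has finite index $m$, the group $K$ is always virtually nilpotent. It is nilpotent if and only if $K\subset F$, that is, $K_m\subset F$.

\emph{Virtually abelian kernel.} As in the previous case, there is at most one candidate unless $Q$ is virtually nilpotent. If it is, find a torsion-free nilpotent subgroup $Q_0$ of finite index. Then $K$ is virtually abelian if and only if $K\cap Q_0$ is abelian. Apply the first case to $Q_0$. There $k=1$, and a centralizer of finite index equals $Q_0$ since roots are unique. So the condition on $\chi|_{Q_0}$ is linear, and it defines $V$.
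\end{proof}

\begin{lemma}\label{count}
Let $\Gamma$ be a reduced graph of virtually polycyclic groups, and $\A$ a family as in 2 or 3 of theorem \ref{algo}. Given $\Lambda$ and $\varepsilon$, one can decide whether there are zero, one or infinitely many admissible quotients with support $\Lambda$ and linear part $\varepsilon$. No other number occurs, and the quotient is computable when it is unique.
\end{lemma}

\begin{proof}
By lemma \ref{polycyclic}, we may assume that $\Lambda$ is a vertex, a $1-1$ loop or a $2-2$ edge. Apply lemma \ref{kernels} to $Q=\ker\varepsilon$, and let $U=V\cap W$. If $U$ lies in some $W_c$, there is no admissible quotient. Assume it does not. If $\dim U=1$, there is one candidate to test.

Suppose $r=\dim U\geq2$. The epimorphisms in $U$ are the primitive vectors of $U\cap L\simeq\Z^r$. Their reductions modulo $m$ are exactly the elements of order $m$ in $(\Z/m)^r$. If $X$ contains no such element, there is no admissible quotient. If it contains one, its primitive lifts are permuted by the congruence subgroup of level $m$, which is Zariski dense in $SL_r$. They are thus not contained in a finite union of proper subspaces of $U$, and they give infinitely many admissible quotients.
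\end{proof}

\begin{proof}[Proof of theorem \ref{algo}]
Finite graphs of virtually polycyclic groups can be enumerated, since injectivity of the edge maps is decidable. Enumerating Tietze transformations as well, we find one with fundamental group $G$, and we reduce it. Call it $\Gamma$. The ascending loops and $2-2$ edges are recognized by computing indices.

For the families in 1, we apply theorem \ref{small}. For each $\Lambda$ and $\varepsilon$, there is no transverse quotient if some $W_c$ equals $W$. Otherwise there is one if $\dim W=1$, and infinitely many if $\dim W\geq2$. The kernel of a quotient supported by a vertex is finitely generated, so in the cyclic case it can serve as the base of the HNN extension.

For the families in 2 and 3, we apply theorems \ref{main} and \ref{slender} with lemma \ref{count}. A support $\Lambda$ has at most one edge, and $\Pi_\Lambda$ is elliptic in $\Gamma_\A$ if and only if $\Lambda$ is a vertex or its edge group is not in $\A$.

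In all cases we know which edges to collapse and which subgraphs to replace. Each replacement is given by an explicit epimorphism $\rho$ from a virtually polycyclic group to $\Z$ or $D_\infty$. The new edge and vertex groups are preimages of finite subgroups under $\rho$. Elements conjugating the adjacent edge groups into the new vertex groups are found in the image of $\rho$.
\end{proof}

For subgroups of bounded nilpotency class, the linear conditions of lemma \ref{kernels} are replaced by arbitrary polynomial ones.

\begin{lemma}\label{variety}
Let $f_1,\dots,f_s$ be rational forms of degree $d\geq2$ in $n\geq2$ variables, not all zero, and let $c=d(n-1)$. One can construct a finitely generated torsion-free nilpotent group $P$ whose epimorphisms to $\Z$ with kernel of class at most $c$ correspond, up to sign, to the common zeros of the $f_j$ in $\mathbb P^{n-1}(\Q)$.
\end{lemma}

\begin{proof}
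Let $V=\Q^n$. View $f_j$ as a form on $V^*$, and let $F_j$ be the associated symmetric $d$-linear form. For $B\in V^{n-1}$, put $\delta(B)=\det(B,\cdot)\in V^*$. Define a linear map $w:V^{\otimes c}\to\Q^s$ by
$$w(B_1,\dots,B_d)=\big(F_j(\delta(B_1),\dots,\delta(B_d))\big)_{1\leq j\leq s}.$$
Let $\chi\in V^*$ be non-zero. If the vectors of $B$ lie in $\ker\chi$, then $\delta(B)$ is a multiple of $\chi$, which is non-zero when $B$ is a basis of $\ker\chi$. So $w$ vanishes on $(\ker\chi)^{\otimes c}$ if and only if all the $f_j(\chi)$ vanish. In particular $w\neq0$.

Let $M=\Q\oplus V\oplus\dots\oplus V^{\otimes(c-1)}\oplus(V^{\otimes c}/\ker w)$, a quotient of the tensor algebra of $V$. Left multiplication makes $M$ a module over the free nilpotent Lie algebra $\mathfrak f$ of class $c$ on $V$. Set
$$\mathfrak g=(M\otimes\Q^2)\rtimes\mathfrak f,$$
with $M\otimes\Q^2$ abelian. This Lie algebra is graded, is generated by its degree one part $V\oplus\Q^2$, and has class $c+1$. For elements $y_i=v_i+u_i$ of degree one,
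$$[y_1,[y_2,\dots,[y_c,y_{c+1}]\dots]]=w(v_1,\dots,v_c)\otimes u_{c+1}-w(v_1,\dots,v_{c-1},v_{c+1})\otimes u_c.$$

A non-zero homomorphism $\mathfrak g\to\Q$ is given by a linear form $\chi$ on $V\oplus\Q^2$. Its kernel has class at most $c$ if and only if these brackets vanish whenever all $y_i$ lie in $\ker\chi$. If $\chi$ is non-zero on $\Q^2$, then $\ker\chi$ projects onto $V$ and contains a non-zero vector of $\Q^2$, so some bracket does not vanish. If $\chi$ is zero on $\Q^2$, the brackets vanish if and only if $\chi|_V$ is a common zero of the $f_j$.

Let $P$ be the group generated by a basis of $V\oplus\Q^2$ under the Campbell--Hausdorff product, a presentation of which can be computed from $\mathfrak g$. Its rational Mal'cev algebra is $\mathfrak g$. Its epimorphisms to $\Z$ up to sign correspond to the non-zero homomorphisms $\mathfrak g\to\Q$ up to scaling, and corresponding kernels have the same class.
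\end{proof}

\begin{proof}[Proof of theorem \ref{hilbert}]
Let $Z$ be a projective variety over $\Q$, defined by forms of a common degree $d\geq2$ in $x_1,\dots,x_{n-1}$. Add a variable $x_n$ and the forms $x_n^{d-1}x_i$ for $i<n$. The new zero set is the disjoint union of $Z$ and one rational point.

Let $P$ and $c$ be given by lemma \ref{variety}, and apply theorem \ref{slender} with $\Gamma$ a single vertex. As $P$ is nilpotent, it does not map onto $D_\infty$. So its JSJ decomposition over subgroups of class at most $c$ is non-trivial if and only if there is exactly one admissible cyclic quotient, that is, $Z(\Q)=\emptyset$. Given the decomposition, we can decide whether one of its vertex groups equals $P$. We can therefore decide whether a projective variety has a rational point. By a theorem of Poonen \cite{Poonen}, an algorithm for this problem, even restricted to smooth geometrically integral projective varieties, yields one for arbitrary varieties over $\Q$.
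\end{proof}

In this proof $c$ grows with the variety. We do not know whether there is a single value of $c$ for which the JSJ decomposition is not computable.

\end{document}
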